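# Generalized T-dualities of heterotic and type II strings to all orders in α′

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poisson-Lie duality is known to relate string backgrounds at the first few orders in α′, where the field equations can be expressed through the generalized fluxes of double field theory. We show that it does so at every order of σ-model perturbation theory, including the ζ(3)α′³ terms, for the heterotic string with its Yang-Mills fields and for the NS-NS sector of the type II string. The argument also covers the bosonic string. It rests on a worldsheet cutoff for which correlators depend on the background only through the fluxes. In the resulting scheme the string equations are polynomials in the fluxes and their flat derivatives, and the duality rules receive no corrections.

---

**Introduction.** Abelian T-duality [1] acts on the solutions of tree-level string theory to all orders in α′ [2]. Much less is known about non-abelian T-duality [3] and its extension, Poisson-Lie (PL) duality [4]. At leading order they generate solutions when a unimodularity condition holds [5], also in the presence of heterotic gauge fields [6,7].

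Borsato and Wulff [8], and independently the authors of [9], extended PL duality to order α′. Ref. [8] treats the bosonic string and the heterotic string without gauge fields. It uses the invariance of the generalized fluxes of double field theory (DFT) under the duality, together with the known expression of the corrected equations in terms of these fluxes [10]. Its authors noted that a flux formulation at higher orders would extend the result.

Since then the two-loop β-functions have been put in this form [11]. The tower of terms generated by the first correction has been constructed in DFT [12], and matched to string theory through order α′³ [13]. That tower is empty for the type II string, and it misses the ζ(3)α′³ correction present in all string theories. For this correction obstructions have been reported [14,15]. A DFT action for it was recently found [16], but with deformed generalized diffeomorphisms, so that the argument of [8] does not apply to it.

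We show that the string equations have a flux formulation at every order, and deduce that unimodular PL duality maps solutions to solutions at every order. This holds for the heterotic string with arbitrary gauge fields, for the type II string without Ramond-Ramond fields, and for the bosonic string. We return to [14,15] in the Conclusions.

We work on the worldsheet. The σ-model is written as a chiral βγ system coupled to Lagrange multipliers. The chiral fields can be integrated out exactly, and the result involves only the fluxes. A cutoff on the multipliers alone then regulates every graph without spoiling this property.

The closest precursors are the path-integral derivations of PL duality from a WZW model on the double [17], in particular the chirally constrained model of Tyurin and von Unge. We also borrow the first-order description of σ-models [18], the relation between currents and the Courant bracket [19], the level shift of chiral differential operators on homogeneous spaces [20], and higher-derivative regularization [21].

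All statements concern formal power series in α′ and are local on the target. As usual, the string equations are the conditions of Weyl invariance. The general results of perturbative field theory that we rely on are stated in the Supplemental Material.

**Poisson-Lie duality.** Let $\mathfrak k$ be the gauge algebra, with Killing form Kil, dual Coxeter number $h^\vee$ and level $k$. For the heterotic string $k=1$ and $h^\vee=30$, while $\mathfrak k=0$ for the other strings. We combine the metric, $B$-field, gauge field and dilaton into

$$
N=G-B-\tfrac12\kappa(A,A),\qquad \kappa=\alpha'\,\frac{k+h^\vee}{2h^\vee}\,\mathrm{Kil},\qquad e^{-2d}=e^{-2\Phi}\sqrt{|\det G|}. \tag{1}
$$

Consider a Drinfel'd double $\mathcal D=\mathfrak g\oplus\tilde{\mathfrak g}$, in the conventions of [8]. Each of the two targets is the product of a group with a space of spectators $x^\mu$. Let $P$ and $\bar P$ project on group and spectator directions. Let $U$ consist of the left-invariant Maurer-Cartan form $u$ and the identity on the spectators, and let $\Pi$ be the Poisson-Lie bivector in this frame. Tildes refer to the dual group. The two backgrounds are

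$$
\begin{aligned}
N&=UO^{-1}\dot N U^T, & A&=UO^{-1}\dot A, & O&=1+\dot N\Pi,\\
\tilde N&=\tilde U\tilde O^{-1}(\dot N\bar P+P)\tilde U^T, & \tilde A&=\tilde U\tilde O^{-1}\dot A, & \tilde O&=\bar P+(\dot N+\tilde\Pi)P,
\end{aligned} \tag{2}
$$

with $e^{-2d}=e^{-2\dot d}\det u$ and $e^{-2\tilde d}=e^{-2\dot d}\det\tilde u$. Dotted quantities depend only on the spectators and on α′. For $A=0$ these are the classical rules. We will construct a scheme in which (2) is exact.

**Double formulation.** A generalized vector $V=(v,s,\xi)$ consists of a vector field, a $\mathfrak k$-valued function and a one-form. The pairing and bracket are

$$
\begin{aligned}
\langle V,V'\rangle&=v^m\xi'_m+v'^m\xi_m+\kappa(s,s'),\\
[V,V']&=\big([v,v'],\ v(s')-v'(s)+[s,s'],\ \mathcal L_v\xi'-\iota_{v'}\mathrm d\xi+\kappa(\mathrm ds,s')\big).
\end{aligned} \tag{3}
$$

A background is a pair $(E,d)$. Here $E_A=(E_a,E_{\hat a})$ is a frame whose Gram matrix $\eta_{AB}$ is constant and block diagonal, and

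$$
E_a=\big(v_a,\ v_a^mA_m,\ v_a^mN_{mn}\mathrm dx^n\big), \tag{4}
$$

with $\sqrt2\,v_a$ an inverse vielbein for $G$. The $E_{\hat a}$ span the orthogonal complement. Writing $v_A$ for the vector part of $E_A$ and $\partial_A=v_A^m\partial_m$, the fluxes are

$$
\mathcal F_{ABC}=\langle[E_A,E_B],E_C\rangle,\qquad \mathcal F_A=2\partial_Ad-\partial_mv_A^m . \tag{5}
$$

A *flux polynomial* is a linear combination, with constant coefficients, of products of fluxes and their flat derivatives, contracted with the two blocks of $\eta$. Its *weight* is the number of fluxes plus the number of derivatives.

We can treat a more general duality than (2). Let $\mathfrak d$ be a Lie algebra with an invariant non-degenerate pairing and structure constants $f_{IJK}$. Let $\mathfrak c\supset\mathfrak c^\perp$ be a subalgebra with $\mathfrak c/\mathfrak c^\perp\cong(\mathfrak k,\kappa)$. Locally, the homogeneous space with isotropy algebra $\mathfrak c$ carries a frame $K_I$ of generalized vectors that reproduces the pairing and bracket of $\mathfrak d$ [22,6,7]. Choose a density $\rho$ on this space and set

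$$
E_A=\dot E_A{}^\mu\partial_\mu+\dot E_A{}^IK_I+\dot E_{A\mu}\mathrm dx^\mu,\qquad e^{-2d}=e^{-2\dot d}\rho . \tag{6}
$$

The duality replaces $\mathfrak c$ by another such subalgebra $\tilde{\mathfrak c}$ at fixed $(\dot E,\dot d)$. We assume that the $v_a$ are linearly independent on both sides. The rules (2) arise for $\mathfrak d=\mathcal D\oplus\mathfrak k$, $\mathfrak c=\tilde{\mathfrak g}\oplus\mathfrak k$ and $\tilde{\mathfrak c}=\mathfrak g\oplus\mathfrak k$.

With $R$ running over all components of $\dot E$, the Leibniz rules of (3) give

$$
\begin{aligned}
\mathcal F_{ABC}&=3\dot E_{[A}{}^\mu\partial_\mu\dot E_B{}^R\dot E_{C]R}+\dot E_A{}^I\dot E_B{}^J\dot E_C{}^Kf_{IJK},\\
\mathcal F_A&=2\dot E_A{}^\mu\partial_\mu\dot d-\partial_\mu\dot E_A{}^\mu-X_A,\qquad X_A=\dot E_A{}^I\operatorname{div}_\rho K_I .
\end{aligned} \tag{7}
$$

The algebra $\mathfrak d$ is unimodular because of its pairing. If $\mathfrak c$ is unimodular too, there is an invariant density. We then take it as $\rho$, so that $X_A=0$. In this case all flux polynomials are functions of the spectators alone, and do not depend on the choice of $\mathfrak c$.

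**A regularized σ-model.** The worldsheet is a sphere with coordinate $z$ and conformal factor $e^{2\sigma}$, in the appropriate superspace:

| string | $D_+$ | $D_-$ | $\nu$ |
|---|---|---|---|
| bosonic | $\partial$ | $\bar\partial$ | 1 |
| heterotic | $\partial$ | $\partial_{\bar\theta}+\bar\theta\bar\partial$ | 1 |
| type II | $\partial_\theta+\theta\partial$ | $\partial_{\bar\theta}+\bar\theta\bar\partial$ | 0 |

We normalize the integral so that the bosonic part of $\int D_-\phi D_+\phi$ is $\frac1\pi\int\bar\partial\phi\,\partial\phi\ \mathrm d\mathrm{Re}z\,\mathrm d\mathrm{Im}z$. Then $\int D_-D_+\sigma=-1$. Grassmann signs are suppressed. They are restored by contracting each odd worldsheet index with a constant anticommuting parameter. On the sphere, $D_-$ acting on scalars has no cokernel and only constants in its kernel. We write $D_-^{-1}$ for the inverse that vanishes at $z=\infty$.

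For a Lie algebra valued field $s$ with a minus index, and an invariant form $\kappa$, define $w_\kappa[s]$ by $w_\kappa[0]=0$ and

$$
\delta w_\kappa=\int\kappa(\delta s,j),\qquad D_-j+[s,j]=D_+s,\qquad j(\infty)=0 . \tag{8}
$$

For $s=g^{-1}D_-g$ one has $j=g^{-1}D_+g$, and $w_\kappa$ is the WZW action of $g$.

Now let $V=V^A(z,x)E_A=(v,s,\xi)$ be a generalized vector that depends on the worldsheet point and carries a minus index. It determines a map $x(z)$, as a series in $V$, through

$$
D_-x^m=v^m(z,x),\qquad x(\infty)=x_0 . \tag{9}
$$

On this map we evaluate

$$
W[V]=\frac{W_0}{\alpha'}-\frac\nu2\,w_{\rm tr}[\mathbb F]+\int D_+\sigma\,(V^A\mathcal F_A-\partial_AV^A),\qquad W_0=\int\xi_mD_+x^m+w_\kappa[s]. \tag{10}
$$

The matrix $\mathbb F$ is defined by $[V,E_B]=\mathbb F^C{}_BE_C$, that is

$$
\mathbb F^C{}_B=V^A\mathcal F_{AB}{}^C-\partial_BV^C+\partial^CV_B . \tag{11}
$$

For $V=\chi^a(z)E_a$, Eqs. (4) and (9) give $\xi_mD_+x^m=N_{mn}D_-x^mD_+x^n$ and $s=A_mD_-x^m$. Thus $W_0$ is the σ-model action, with the gauge currents integrated out, expressed in the variables $\chi^a$. The other terms in (10) account for the Jacobian and the dilaton.

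With sources $q_a(z)$ and $h^{\hat a}(z)$, the generating functional is

$$
Z=\mathcal N\int[\mathrm d\chi]\,\exp\Big(-W[\chi^aE_a+h^{\hat a}E_{\hat a}]-S_\Lambda+\frac1{\alpha'}\int q_a\chi^a\Big), \tag{12}
$$

$$
S_\Lambda=\frac1{2\alpha'}\int\eta_{ab}\,\chi^aD_+\big(\Delta/\Lambda^2\big)^p\,D_-^{-1}\chi^b . \tag{13}
$$

The factor $\mathcal N$ removes the Gaussian determinant, which is independent of the background. The covariant scalar Laplacian $\Delta$ is, in the three cases,

$$
e^{-2\sigma}D_+D_-,\qquad e^{-\sigma}D_-e^{-\sigma}D_+D_-,\qquad (e^{-\sigma}D_+D_-)^2,
$$

up to a sign fixed by $\Delta=-\partial\bar\partial$ at $\sigma=0$. Each expression ends in $D_-$, so (13) is local in $\chi$. For the bosonic string we also add to $W$ a potential $\Lambda^2\int e^{2\sigma}T(x)$, chosen to cancel the quadratic divergence.

The vertices of (12) are built from products, $D_-^{-1}$ and at most one $D_+$. They are therefore bounded multilinear forms on fields with a fixed number of continuous derivatives. For large $p$ the propagator has this regularity, and a single $p$ makes all graphs converge.

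We count loops at fixed $\kappa$. Graphs are polynomial in the level, so the physical expansion, with $\kappa=O(\alpha')$, is a rearrangement of the same series whenever $E$ and its inverse are regular at $\kappa=0$. This holds for (2) if $\eta_{\hat a\hat b}$ is chosen to contain $\kappa$ as a block.

The functional $Z$ has two properties. The first is that it sees only the fluxes. For any function $f$ on the target, (9) gives

$$
f(x(z))=f(x_0)+D_-^{-1}\big(V^A\partial_Af\big). \tag{14}
$$

Iterating expresses $f(x(z))$ through flat derivatives at $x_0$. We show in the Supplemental Material that

$$
\delta W_0=\int\delta V^A\mathcal J_A,\qquad D_-\mathcal J^A+\mathbb F^A{}_B\mathcal J^B=D'_+V^A,\qquad \mathcal J(\infty)=0, \tag{15}
$$

where $D'_+$ acts only on the explicit $z$-dependence. Eqs. (8), (14) and (15) are solved by iteration, and they determine every term of (10). The background enters them only through $\mathcal F_{ABC}$, $\mathcal F_A$ and $\partial_A$. Hence, *at finite cutoff, each order of $Z$ is a sum of flux polynomials at $x_0$ multiplied by background-independent worldsheet integrals*. If functions such as $T$ are inserted, their flat derivatives appear as well.

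The second property, also derived in the Supplemental Material, is that (12) is a local regularization of the usual σ-model. For $\Lambda\to\infty$ it describes a background $\Psi(E,d)$ of a standard covariant scheme. The map $\Psi$ is a local field redefinition, which reduces to (1) and (4) at leading order.

To state the resulting Weyl identity, take functions $f=(f_a{}^{\hat b},f_0)$ on the target and a worldsheet test function $\tau$. Let $\mathcal O_\tau[f]$ be the sum of $\int\tau f_0D_-D_+\sigma$ and the first-order change of $-W$ under $V\to V+\tau\chi^af_a{}^{\hat b}E_{\hat b}$. In the bosonic case we include a term $\Lambda^2\int\tau e^{2\sigma}T'(x)$ that cancels its quadratic divergence. If the support of $\tau$ avoids the sources and $z=\infty$, the response to $\delta\sigma=\tau$ is

$$
\delta_\tau\log Z=\big\langle\mathcal O_\tau[\mathcal B]\big\rangle+o(1),\qquad \mathcal B=\sum_{L\ge1}\alpha'^L\mathcal B^{(L)}, \tag{16}
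$$

order by order as $\Lambda\to\infty$. The $\mathcal B^{(L)}$ are local in the background and independent of $\Lambda$. In the critical dimension, $\mathcal B=0$ if and only if $\Psi(E,d)$ solves the string equations.

**Duality between string backgrounds.** We now solve (16) for $\mathcal B$ by induction on $L$. Assume that the coefficients below order $L$ are flux polynomials.

Consider first the part of (16) that is bilinear in $q$ and $h$, at order $\alpha'^{L-1}$. The coefficient $\mathcal B^{(L)}_a{}^{\hat b}$ enters only at tree level, where we can use the linear responses $\chi^a=D_+^{-1}D_-q^a$ and $\mathcal J_{\hat b}=D_-^{-1}D_+h_{\hat b}$. Therefore

$$
\mathcal B^{(L)}_a{}^{\hat b}(x_0)\int\tau\,(D_+^{-1}D_-q^a)(D_-^{-1}D_+h_{\hat b})=\lim_{\Lambda\to\infty}Y_\Lambda . \tag{17}
$$

Here $Y_\Lambda$ collects the graphs of $\delta_\tau\log Z$ and the insertions of lower-order coefficients. By the first property and the induction hypothesis, it is a flux polynomial for every $\Lambda$. The two responses are antiholomorphic and holomorphic outside the sources, and in general do not vanish there. We can thus choose $q$, $h$ and $\tau$ so that the integral isolates any given component.

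Next consider the source-independent part at order $\alpha'^L$:

$$
\mathcal B^{(L)}_0(x_0)\int\tau\,D_-D_+\sigma=\lim_{\Lambda\to\infty}Y'_\Lambda . \tag{18}
$$

Since $\chi$ vanishes at tree level, $Y'_\Lambda$ involves $\mathcal B_a{}^{\hat b}$ only up to order $L$, and $\mathcal B_0$ only below order $L$.

Assign weight $-2$ to α′ and weight $-1$ to $\chi$, $q$ and $h$. The exponent of (12) then has weight zero, so $Y_\Lambda$ and $Y'_\Lambda$ have weight $2L$. Flux polynomials of fixed weight and index structure form a finite-dimensional space of functions of the background. Such a space is closed under pointwise limits. Applying this first to (17) and then to (18) completes the induction step.

For the bosonic string there is one more step between (17) and (18). At order $\alpha'^L$, the $\Lambda^2$ terms in the source-independent parts of $\log Z$ and $\langle\mathcal O_\tau\rangle$ must vanish. These conditions contain $T^{(L)}(x_0)$ and $T'^{(L)}(x_0)$ undifferentiated, and determine them as flux polynomials in the same way.

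We have shown:

*In the scheme (12), the Weyl anomaly coefficients $\mathcal B^{(L)}$ of the heterotic, type II and bosonic strings are, for every $L$, universal flux polynomials of weight $2L$.*

Combining this with (7) gives the main result:

*Let $(E,d)$ and $(\tilde E,\tilde d)$ be dual backgrounds of the form (6), with $\mathfrak c$ and $\tilde{\mathfrak c}$ unimodular. Then $\mathcal B$ and $\tilde{\mathcal B}$ are the same functions of the spectators. One background solves the string equations, to any given order or to all orders in α′, if and only if the other does.*

In particular the rules (2) are exact when $\mathfrak g$ and $\tilde{\mathfrak g}$ are unimodular. Non-abelian T-duality is the case of abelian $\tilde{\mathfrak g}$. The PL ansatz is also consistent at every order, because the equations reduce to equations for $(\dot E,\dot d)$ in which the group coordinates do not appear.

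Any other map that preserves the fluxes and their flat derivatives is covered as well. An example is the unimodular homogeneous Yang-Baxter deformation of an isometry-invariant $(E,d)$, for which this invariance was shown in [26].

We can also say what happens without unimodularity. Let the original background be a superstring solution with $\mathfrak c$ unimodular, and let $\tilde{\mathfrak c}$ and $\tilde\rho$ be arbitrary. By (7), adding $\int D_+\sigma\,V^A\tilde X_A$ to the dual $W$ makes the two generating functionals equal again. Take $\sigma$ constant near the support of $\tau$, so that the added term is a source located elsewhere. Then (16) gives

$$
\Big\langle\mathcal O_\tau[\tilde{\mathcal B}]-\int D_+\tau\,\chi^a\tilde X_a\Big\rangle\to0 .
$$

The second operator is marginal, so it equals some $\mathcal O_\tau[f]$. The argument leading to (17) gives $f_a{}^{\hat b}=\tilde{\mathcal B}_a{}^{\hat b}$ order by order. On a flat worldsheet the anomaly of the dual is therefore exactly the total derivative $-D_+(\chi^a\tilde X_a)$. It keeps its one-loop form, and the dual model is scale invariant to all orders.

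**Corrections in covariant schemes.** For the usual fields the duality reads $\Psi(E,d)\mapsto\Psi(\tilde E,\tilde d)$, and all corrections come from $\Psi$. We do not have $\Psi$ in closed form. Its dependence on the hatted frame is easy to find, however, and provides a check.

Set $\mathfrak k=0$ and $h=0$, and rotate $E_{\hat b}\to E_{\hat c}R^{\hat c}{}_{\hat b}$. In (10) only $\mathbb F$ changes, by a gauge transformation. Its hatted block is $D_-x^m\omega^{(-)}_m$, where $\omega^{(-)}=\omega-\frac12H$ is the torsionful spin connection. By the identity (20) below, at first order in α′ the rotation is equivalent to the shift

$$
\Delta N_{mn}=-\nu\alpha'\Big[\tfrac12\operatorname{tr}\big(\omega^{(-)}_m\,\partial_nR\,R^{-1}\big)+\tfrac14\operatorname{tr}\big(\partial_mR\,R^{-1}\partial_nR\,R^{-1}\big)\Big]+\text{WZ}, \tag{19}
$$

where the last term completes the second to a WZW action. This is the finite anomalous Lorentz transformation of the $(-)$ vielbein used in [8]. Its coefficient is $-\alpha'$ for the bosonic and heterotic strings and zero for type II, in agreement with [8,10].

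**Conclusions.** We have shown that the string equations can be written in terms of generalized fluxes at all orders. This establishes, at the level of the field equations, the hypothesis under which Ref. [8] expected its result to extend. Unimodular PL duality is consequently a solution-generating map at all orders, now also for heterotic backgrounds with gauge fields and for type II NS-NS backgrounds.

Two no-go statements must be compared with this. Ref. [15] argues that no local ten-dimensional scheme leaves abelian T-duality uncorrected at order α′³. Our scheme does so, and the explicit construction of [16] contradicts that claim independently.

Ref. [14] concludes that the quartic ζ(3) Lagrangian has no completion in the flux formulation. We construct equations rather than a Lagrangian, but we expect one to accompany the other, so we regard our result as conflicting with that conclusion. In the Supplemental Material we construct directly a completion that is invariant under one of the two Lorentz factors. We have not done the corresponding spacetime calculation for the second factor, nor identified the step of [14] responsible for the difference. The worldsheet derivation depends on neither.

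The extensions to Ramond-Ramond backgrounds and to higher genus remain open.

---

## Supplemental Material

We evaluate the chiral determinants, derive (15), rewrite (12) as a local field theory and obtain (16). We end with two checks, at one and at four loops.

**Chiral determinants.** The Polyakov-Wiegmann identity [23] is

$$
w_{\rm tr}[g^{-1}sg+g^{-1}D_-g]=w_{\rm tr}[s]+w_{\rm tr}[g^{-1}D_-g]+\int\operatorname{tr}(s\,D_+g\,g^{-1}). \tag{20}
$$

It follows from (8). The two sides agree at $s=0$, and have the same variation because $j\to g^{-1}jg+g^{-1}D_+g$.

On scalars that vanish at infinity, a local and covariant renormalization of the chiral determinant is

$$
\log\det(D_-+s)=-\nu\,w_{\rm tr}[s]+\int D_+\sigma\,\operatorname{tr}s . \tag{21}
$$

The first term comes from loops with at least two vertices.

- For the bosonic string it is the result of [23].
- For the heterotic string, eliminating auxiliary components turns $D_-+g^{-1}D_-g$ into $\bar\partial+g^{-1}\bar\partial g$. The superspace WZW action differs from the bosonic one by a free kinetic term for the lowest component of $s$, which is a local counterterm.
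- For type II each propagator is proportional to $\theta_1-\theta_2$, and a closed chain of such factors vanishes.

In the coordinate $z$ the propagator is the flat one. The covariantly subtracted tadpole is therefore local in $\sigma$, and by its dimension proportional to $D_+\sigma$. To fix the coefficient, take rank one and $s=D_-\varphi$. Rescaling the scalar by $e^{-\varphi}$ removes $s$. The inverse determinant must then be the exponential of a local covariant anomaly, times a factor $e^{\varphi(\infty)}$ from the delta function that fixes the zero mode. The identity

$$
\int D_+\sigma\,D_-\varphi=-\int\varphi\,D_-D_+\sigma-\varphi(\infty) \tag{22}
$$

shows that this requires the coefficient in (21).

**Currents and fluxes.** Add $\int\beta_m(v^m-D_-x^m)$ to $W_0$, which does not change its value on (9). The sum is stationary in $x$ if $\beta$ is the solution, vanishing at infinity, of

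$$
D_-\beta_m+\partial_mv^n\beta_n+(\partial_m\xi_n-\partial_n\xi_m)D_+x^n+\kappa(\partial_ms,j)=D'_+\xi_m . \tag{23}
$$

There is no boundary term, since $\beta$ and $\delta x$ are both $O(1/|z|)$. Only the explicit variation of $V$ then contributes:

$$
\delta W_0=\int\langle\delta V,\mathbb J\rangle,\qquad \mathbb J=(D_+x,\,j,\,\beta).
$$

The $D_+$ derivative of (9), the equation for $j$ in (8), and (23) combine into $(D_-+\mathbb L)\mathbb J=D'_+V$, where

$$
\mathbb L\begin{pmatrix}u^m\\ t\\ \zeta_m\end{pmatrix}=\begin{pmatrix}-u^n\partial_nv^m\\ -u^n\partial_ns+[s,t]\\ (\partial_m\xi_n-\partial_n\xi_m)u^n+\kappa(\partial_ms,t)+\partial_mv^n\zeta_n\end{pmatrix}. \tag{24}
$$

Comparing with (3), any generalized vector $V'(x)$ satisfies

$$
[V,V']=v^n\partial_nV'+\mathbb LV'=(D_-+\mathbb L)V'
$$

along the map (9). Taking $V'=E_B$ gives $\mathbb F=E^{-1}\mathbb LE+E^{-1}D_-E$, where $E$ is the matrix with columns $E_B$. Writing $\mathbb J=\mathcal J^AE_A$ gives (15).

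**The local action.** The matrix (24) is block triangular, with diagonal blocks $-\partial v$, $\mathrm{ad}_s$ and $(\partial v)^T$. The corresponding solution of (8) is triangular too. So $w_{\rm tr}[\mathbb L]$ is the sum over the diagonal blocks, and the first and third contribute equally. Eq. (20) then gives

$$
\begin{aligned}
\tfrac12w_{\rm tr}[\mathbb F]&=w_{\rm tr}[-\partial v]+\tfrac12w_{\rm Kil}[s]+S_1,\\
S_1&=\tfrac12w_{\rm tr}[E^{-1}D_-E]+\tfrac12\int\operatorname{tr}(\mathbb L\,D_+E\,E^{-1}).
\end{aligned} \tag{25}
$$

The term $S_1$ is local and marginal. It is the WZW action of $E(x)$ plus a term bilinear in $V$ and $D_+x$.

Now treat $x$, $\beta$ and $\chi$ as independent fields, with the local action

$$
S=\frac1{\alpha'}\int\big[\beta_m(v^m-D_-x^m)+\xi_mD_+x^m-q_a\chi^a\big]+S_{\mathfrak k}[s]+S_\Lambda-\nu S_1-2\int d\,D_-D_+\sigma . \tag{26}
$$

Here $S_{\mathfrak k}[s]$ describes the level-$k$ currents coupled to $s$. Insert $\delta(x(\infty)-x_0)$, and integrate out everything except $\chi$.

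1. The currents give $\exp(-\frac{k}{2h^\vee}w_{\rm Kil}[s])$. By (1) this is $\exp(-w_\kappa[s]/\alpha'+\frac12w_{\rm Kil}[s])$, which explains the shift $k\to k+h^\vee$.
2. The field $\beta$ imposes (9), with Jacobian $1/\det(D_--\partial v)$. By (21) this is $\exp(\nu w_{\rm tr}[-\partial v]+\int D_+\sigma\,\partial_mv^m)$.
3. By (22) the dilaton term gives $\exp(-2d(x_0)-2\int D_+\sigma\,v^m\partial_md)$.

Using (25) and $V^A\mathcal F_A-\partial_AV^A=2v^m\partial_md-\partial_mv^m$, the result is $e^{-2d(x_0)}$ times the integrand of (12). Thus $e^{-2d(x_0)}Z$ generates the correlators of (26), with one local insertion at infinity. The calculation holds for $x$-dependent $V^A$, so $\mathcal O_\tau[f]$ is a local operator of this theory.

**Relation to covariant schemes.** We use two standard results.

(i) *Decoupling* [24]. In a renormalizable theory with heavy fields of mass of order $\Lambda$, correlators of light fields and composite operators agree with those of a renormalized local theory of the light fields. The agreement holds order by order, up to inverse powers of $\Lambda$ times logarithms. The light theory contains the relevant and marginal terms allowed by the symmetries, and may be defined in any subtraction scheme.

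(ii) *The σ-model trace anomaly* [25]. Away from other insertions, a Weyl variation of the renormalized σ-model inserts its renormalized marginal operators, with local coefficients $\bar\beta$. The string equations are $\bar\beta=0$.

To apply (i), expand (26) around $x_0$. The $O(\alpha')$ part of $N$ in (1) is treated as a vertex. Let $P_\infty$ be the propagator matrix without $S_\Lambda$, and $P_0$ that of the free $\beta x$ system. Integrating first over $\beta$ and $x$, and then over $\chi$, gives in flat space

$$
P_\Lambda=P_0+\frac{\Lambda^{2p}}{\Delta^p+\Lambda^{2p}}(P_\infty-P_0)=P_\infty-\frac{\Delta^p\,(P_\infty-P_0)}{\Delta^p+\Lambda^{2p}} . \tag{27}
$$

The entries of $P_\infty-P_0$ are derivatives of $\Delta^{-1}$, so the last numerator is polynomial in the momentum. The cutoff is therefore equivalent to adding Pauli-Villars fields with masses of order $\Lambda$. The only subgraphs it leaves divergent are the chiral loops, which were renormalized locally in (21). Thus (i) applies. There is no infrared problem, because the worldsheet is compact and the zero mode is fixed.

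The fields $x$, $\chi$ and $(\beta,j)$ have the dimension and spin of $1$, $D_-$ and $D_+$, respectively. Up to total derivatives, the marginal terms are the dilaton coupling and the terms bilinear in $(\beta,D_+x,j)$ and $(\chi,D_-x)$, with coefficients depending on $x$.

For the bosonic string the only relevant term is the potential, which $T$ cancels. For the heterotic string a relevant term would need an operator of weight $(\frac12,0)$, and the currents provide none. For type II the superpotential is excluded by the symmetry $\theta\to-\theta$. The sources and the insertion at infinity couple to operators of lowest dimension for their spin, so they produce only logarithms of $\Lambda$.

In the light theory, $\beta$ is still a multiplier that determines $\chi$ algebraically. Eliminating both leaves the usual σ-model. Its couplings, in a covariant scheme at the scale $\Lambda$, define $\Psi(E,d)$. Each order comes from finitely many graphs, so it involves finitely many derivatives of the background. At leading order the zero-mode measure $e^{-2d}\mathrm dx_0$ identifies the dilaton as in (1). Conversely, after a choice of frames, any covariant background can be written as $\Psi(E,d)$ by iteration in α′.

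It remains to express the anomaly in (ii) through the operators $\mathcal O_\tau$. Away from the sources, the classical equation for $\chi^a$ is $\mathcal J_a=0$. The $\chi^a$ are equivalent to $D_-x^m$ by (9). The $\mathcal J_{\hat b}$ are equivalent to $(D_+x,j)$, because no non-zero one-form is orthogonal to all the $E_a$. So $\chi^a\mathcal J_{\hat b}$ and $D_-D_+\sigma$, multiplied by functions of $x$, form a basis of marginal operators modulo the equations of motion.

By (i), $\mathcal O_\tau[f]$ equals the renormalized operator with coefficients $\mathcal Zf$. Here $\mathcal Z$ is a series of differential operators whose leading term is this change of basis. It is therefore invertible. Then (ii) becomes (16), with

$$
\mathcal B=\mathcal Z^{-1}\bar\beta\big(\Psi(E,d)\big).
$$

The free central charges, which $Z$ omits, cancel against the ghosts in the critical dimension.

**A one-loop example.** Take a classical solution, in a region without sources. There $D_+f(x)=\mathcal J^{\hat b}\partial_{\hat b}f$, and (15) gives $D_+\chi_c=-\chi^a\mathcal F_{ac\hat b}\mathcal J^{\hat b}$. The last term of (10) thus contributes

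$$
\int\tau\,D_+(\chi^a\mathcal F_a)=\int\tau\,\chi^a\mathcal J^{\hat b}\big(\partial_{\hat b}\mathcal F_a-\mathcal F^c\mathcal F_{ac\hat b}\big)
$$

to $\delta_\tau\log Z$.

The other contribution comes from the Hessian $\delta\mathcal J_c/\delta\chi^e$. Up to terms of higher dimension, the linearization of (15) is

$$
(D_-+\mathbb F)\,\delta\mathcal J=(D_++\mathbb K+\mathbb M D_-^{-1})\,\delta\chi, \tag{28}
$$

with $\mathbb K_{Cc}=\mathcal F_{cC\hat b}\mathcal J^{\hat b}$ and $\mathbb M_{Cc}=\chi^a\partial_c\mathcal F_{aC\hat b}\mathcal J^{\hat b}$. In the trace of the logarithm of the Hessian, the coefficient of $(D_+D_-)^{-1}$ is $Q=\mathbb M^c{}_c-\mathbb F^{c\hat d}\mathbb K_{\hat dc}$. This gives the term $\int Q\log(\Lambda e^\sigma)$ in $\log Z$. Adding the two contributions,

$$
-\mathcal B^{(1)}_{a\hat b}=\partial_{\hat b}\mathcal F_a+(\partial^c-\mathcal F^c)\mathcal F_{ac\hat b}-\mathcal F_a{}^{\hat dc}\mathcal F_{c\hat d\hat b}. \tag{29}
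$$

This is the generalized Ricci tensor of DFT.

For a linear dilaton the integral (12) is Gaussian, and gives $\mathcal B_0=-\alpha'\mathcal F^a\mathcal F_a$. In our normalization $\mathcal B_0=-\delta c/3$, so we recover the shift $\delta c=6\alpha'(\partial\Phi)^2$ of the central charge.

**A test at four loops.** For type II we have $\nu=0$, and the action (26) at $h=0$ does not involve $E_{\hat a}$. Our scheme therefore leaves the hatted Lorentz symmetry undeformed. We can check in spacetime that the ζ(3) term allows this.

Let $V^\wedge$ be the projection of $V$ on the span of the $E_{\hat a}$, and let div be the divergence with respect to $e^{-2d}$. For $V$ and $V'$ in this span, define

$$
\begin{gathered}
\mathsf A_{ab}=[E_a,E_b]^\wedge,\qquad \nabla_aV=[E_a,V]^\wedge,\\
\mathsf j(V,V')=\big([V,V']-[V',V]\big)^\wedge+V'\operatorname{div}V-V\operatorname{div}V' .
\end{gathered} \tag{30}
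$$

These operations do not depend on the choice of hatted frame. Applied repeatedly to $\mathsf A_{ab}$, they produce components that are flux polynomials.

At lowest order in fields, $\mathsf A_{ab}$ is a Maxwell potential with a hatted vector index, whose field strength is the linearized generalized Riemann tensor. The operation $\mathsf j$ is the color-ordered cubic Yang-Mills vertex, a relation known from [27]. By the section condition, a contraction of two $\nabla_a$ equals minus a contraction of two hatted derivatives.

Now use the on-shell identity $t_8F^4\propto s_{12}s_{23}A_{\rm YM}(1,2,3,4)$ [28]. The Feynman rules express its right-hand side through

$$
s_{23}\langle\mathsf j_{12},\mathsf j_{34}\rangle,\qquad s_{12}\langle\mathsf j_{23},\mathsf j_{41}\rangle,\qquad s_{12}s_{23}\langle\mathsf A,\mathsf A\rangle\langle\mathsf A,\mathsf A\rangle,
$$

where $\mathsf j_{12}=\mathsf j(\mathsf A_1,\mathsf A_2)$. Replace the Mandelstam variables by contractions of $\nabla_a$ acting on the potentials, and contract the four index pairs $ab$ with a second $t_8$.

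The result is a flux Lagrangian that is exactly invariant under the hatted Lorentz group. Its quartic term is $t_8t_8R^4$, up to total derivatives and the lowest-order field equations. In particular, the condition for invariance under one Lorentz factor, Eq. (4.14) of [14], has a solution for this term.
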